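# Optimal Best Markovian Arm Identification without a Parametric Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic sample complexity of best arm identification when the arms are arbitrary hidden Markov chains, or more generally stationary ergodic processes. The learner knows neither the state spaces nor the transitions, only a bound $H$ on the span of the solution to the Poisson equation. Without such a bound the complexity is infinite. Our lower bound uses only finite state alternatives, and a single Track-and-Stop strategy matches it on every instance. The same analysis gives the optimal constant for regret. The results rest on an equivalence: testing the mean of a dependent process is betting on it with proportional transaction costs, where the cost is $H$. This equivalence also yields a self-normalized concentration inequality and a closed form for small gaps. Resolving a gap $\Delta$ on an arm of asymptotic variance $\sigma^2$ takes $(1+o(1))\,\sigma^2(1+\cosh\kappa)\Delta^{-2}\log\frac1\delta$ samples, where $\sinh\kappa-\kappa=H\Delta/\sigma^2$.

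## 1 Introduction

A learner faces $K$ independent stochastic processes, called arms. In each round it advances one of them by a step and sees the result, while the others rest. It must name the arm with the largest long-run mean, err with probability at most $\delta$, and stop as early as it can.

For IID arms the optimal expected number of samples is asymptotic to $T^*\log\frac1\delta$, with an explicit constant $T^*$, even if nothing is known about the rewards beyond their range. Moulos (2019) began the study of Markovian arms. He considered a known one-parameter exponential family of chains and obtained bounds that are a factor of four apart. In practice one rarely knows such a family, or even the state space. We ask for the exact complexity when the learner knows only a bound on the strength of the dependence.

### 1.1 Contributions

Our assumption is that the past can shift the expected total of all future rewards by at most $H$. Every Markov chain with mixing time at most $H/2$ satisfies it, on any state space and whether or not its state is observed.

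For this model we give a lower bound (Theorem 1) and a strategy that attains it (Theorem 5). We also obtain the optimal asymptotic regret (Corollary 1).

The obstacle is that the Poisson solution of an arm is unknown, and is a function of a hidden state of unbounded complexity. We never estimate it. Instead we regard the partial sums of the rewards as the price of an asset, and charge a gambler $H$ for each share bought. The gambler's wealth is valid evidence about the mean, and no other form of evidence grows faster (Theorem 2). This reduces an infimum over all hidden Markov chains to a convex problem.

One simple betting rule feeds the centered rewards into a finite buffer and compares the overflow with the underflow. It gives a time-uniform inequality of Bernstein type (Theorem 3). For small gaps we prove that this rule is optimal, and we compute its rate in closed form (Theorem 4). As a consequence, take the exponential family of Moulos with a positive generator. As the means coalesce, our strategy comes within a factor $1+o(1)$ of his lower bound, although it is told neither the family nor the states.

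We assume that observations lie in a finite alphabet. The lower bound concerns the class defined by $H$, and smaller classes may be easier. The strategy of Theorem 5 is computable, but we do not claim that it is efficient.

### 1.2 Related Work

Garivier and Kaufmann (2016) settled the one-parameter IID problem with the Track-and-Stop strategy. Nonparametric IID models are treated by Agrawal, Juneja and Glynn (2020), Jourdan et al. (2022), and Degenne and Serré (2026). The corresponding theory of regret goes back to Lai and Robbins (1985) and Burnetas and Katehakis (1996). For IID arms and $H=0$, our duality reduces to the formula of Honda and Takemura (2010), and our bets to those of Waudby-Smith and Ramdas (2024).

Exact constants for Markovian data have been obtained in finite-dimensional models. Anantharam, Varaiya and Walrand (1987) treat regret in one-parameter families. Karthik et al. (2024) treat restless one-parameter arms under a delay constraint. They point out that the lower bound of Moulos does not account for hidden states, and ask for one that does. Sethi et al. (2026) give optimal tests for a fully observed chain on a known finite state space. Under mixing assumptions alone there are concentration inequalities (Glynn and Ormoneit, 2002; Paulin, 2015) and logarithmic regret bounds (Tekin and Liu, 2012), but their constants are not instance optimal.

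Our tools come from mathematical finance. The duality between transaction costs and martingales inside the bid-ask spread is due to Jouini and Kallal (1995) and Cvitanić and Karatzas (1996); see Kallsen and Muhle-Karbe (2011) for finite spaces. Theorem 2 is a version of it, combined with the reverse information projection argument of Grünwald, de Heide and Koolen (2024). Universal portfolios with costs were studied by Iyengar (2005). For diffusions, the optimality of a no-trade band is due to Taksar, Klass and Assaf (1988), and an explicit dual process is given by Gerhold, Muhle-Karbe and Schachermayer (2013). The proof of Theorem 4 follows their pattern. To our knowledge, the link between this theory and inference for dependent data is new.

## 2 Problem Formulation

### 2.1 Arms of Bounded Span

Fix a finite alphabet $\mathcal Z$ and a reward function $f:\mathcal Z\to[0,1]$ whose values include $0$ and $1$. An arm is a law $P$ of a sequence $Z_1,Z_2,\dots$ in $\mathcal Z$, with rewards $Y_t=f(Z_t)$. Let $\mathcal F_t=\sigma(Z_1,\dots,Z_t)$, and let $P^n$ be the law of the first $n$ letters.

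**Definition 1.** An arm has *mean* $\mu\in(0,1)$ and *span at most* $H$ if there is an adapted process $B_t\in[0,H]$ such that
$$\mathbb E[\mu-Y_t+B_t\mid\mathcal F_{t-1}]=B_{t-1},\qquad t\ge1.\tag{1}$$

Then $\xi_t=\mu-Y_t+B_t-B_{t-1}$ is a bounded martingale difference sequence, so the average reward tends to $\mu$. The asymptotic variance is
$$\sigma^2=\limsup_n\frac1n\operatorname{Var}\sum_{t\le n}Y_t=\limsup_n\frac1n\sum_{t\le n}\mathbb E\xi_t^2 .$$

The main example is $Z_t=g(X_t)$ for a Markov chain $X_t$ whose Poisson equation
$$\mathbb E[\mu-Y_1+\beta(X_1)\mid X_0=x]=\beta(x)\tag{2}$$
has a solution with values in $[0,H]$. Here one takes $B_t=\mathbb E[\beta(X_t)\mid\mathcal F_t]$. If the chain is also finite, irreducible and stationary, we call the arm a *finite state arm* of span at most $H$.

Suppose any two rows of the $t_0$-step kernel of a chain are within $1/2$ in total variation. Then $\beta(x)=\sum_{k\ge1}(\mu-\mathbb E_xY_k)$ solves (2) and has oscillation at most $2t_0$, so $H=2t_0$ is a valid bound.

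### 2.2 Best Arm Identification with Fixed Confidence

An *instance* $\mathbf P=(P_1,\dots,P_K)$ consists of independent stationary ergodic arms of span at most $H$, with means $\mu_1,\dots,\mu_K$. The learner knows $\mathcal Z$, $f$ and $H$. Each pull reveals the next letter of the chosen arm, and $N_a(t)$ counts the pulls of arm $a$ in the first $t$ rounds. A strategy consists of a sampling rule, a stopping time $\tau_\delta$ and a decision $\hat a$.

**Definition 2.** A strategy is *$\delta$-PC* if, on every instance, it stops and names a suboptimal arm with probability at most $\delta$.

We study $\mathbb E\tau_\delta$ on instances with a unique best arm, which we denote by $*$. Throughout, $L=\log\frac1\delta$.

Stationarity is assumed for convenience. The law of a finite irreducible chain started anywhere is at most a constant times its stationary law. Theorems 1 and 5 therefore hold for such arms with the same proofs.

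## 3 Lower Bound on the Sample Complexity

For $m\in(0,1)$, let $\mathcal N^+(m)$ be the set of laws $Q$ that admit an adapted process $B_t\in[0,H]$ with
$$\mathbb E_Q[m-Y_t+B_t\mid\mathcal F_{t-1}]\le B_{t-1}.\tag{3}$$
This set contains every arm with span at most $H$ and mean at least $m$. For a stationary arm $P$, define
$$I_n^+(P,m)=\min_{Q\in\mathcal N^+(m)}\mathrm{KL}(P^n\|Q^n),\qquad I^+(P,m)=\lim_n\frac{I_n^+(P,m)}n .$$
The minimum and the limit exist by Section 4. Replacing $f$ and $m$ by $1-f$ and $1-m$ defines $\mathcal N^-(m)$ and $I^-(P,m)$. Every statement about the plus versions has a mirror image.

The set $\mathcal N^+(m)$ contains laws that are neither stationary nor Markovian, and that have no mean. The next lemma shows that finite state arms do just as well.

**Lemma 1.** *Let $P$ be a stationary ergodic arm of span at most $H$ and mean $\mu<m<1$, and let $\eta>0$. There is a finite state arm $Q$ of span at most $H$ and mean exactly $m$ such that, $P$-almost surely,*
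$$\limsup_t\frac1t\log\frac{P(Z_1,\dots,Z_t)}{Q(Z_1,\dots,Z_t)}\le I^+(P,m)+\eta .$$

For $w\in[0,\infty)^K$ put
$$\Phi(w)=\min_{b\ne *}\ \min_{m\in[\mu_b,\mu_*]}\big\{w_*I^-(P_*,m)+w_bI^+(P_b,m)\big\}.$$
Let $T^*(\mathbf P)^{-1}$ be the maximum of $\Phi$ over probability vectors. It is positive and finite by Lemma 2 below.

**Theorem 1.** *For every family of $\delta$-PC strategies and every instance with a unique best arm,*
$$\liminf_{\delta\to0}\frac{\mathbb E\tau_\delta}{\log(1/\delta)}\ge T^*(\mathbf P).$$
*If $\mathbf P$ consists of finite state arms, it suffices that the strategies be $\delta$-PC on finite state instances.*

Both results are proved in Appendix A.

## 4 Betting with Transaction Costs

### 4.1 Definition and Basic Properties

A *bet at level $m$* consists of predictable holdings $\varphi_t\ge0$ and an adapted wealth $W_t\ge0$. We require $\varphi_0=0$, $W_0\le1$, and, along every sequence of letters,
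$$W_t\le W_{t-1}+\varphi_t(m-Y_t)-H(\varphi_t-\varphi_{t-1})_+ .\tag{4}$$
So each share pays $m-Y_t$, buying a share costs $H$, and selling is free. Taking a letter of reward $1$ in (4) gives
$$W_{t-1}-H(\varphi_t-\varphi_{t-1})_+\ge(1-m)\varphi_t,\tag{5}$$
and hence $W_t\le(1-m)^{-t}$.

Mixtures of bets are bets. A bet at level $m$ is also a bet at every higher level. One may stop a bet and reinvest its wealth in a new one.

**Theorem 2.** *Let $m\in(0,1)$.*

*(a) For every bet at level $m$ and every $Q\in\mathcal N^+(m)$, the process $W_t+\varphi_tB_t$ is a $Q$-supermartingale. In particular $Q(\sup_tW_t\ge1/\delta)\le\delta$.*

*(b) If a stopping time satisfies $Q(\tau<\infty)\le\delta$ for all $Q\in\mathcal N^+(m)$, then some bet has $W_\tau\ge1/\delta$ whenever $\tau<\infty$.*

*(c) For every $P$ and $n$, $I_n^+(P,m)$ is the maximum of $\mathbb E_P\log W_n$ over bets at level $m$.*

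**Lemma 2.** *Let $P$ be a stationary arm of span at most $H$ and mean $\mu$.*

*(a) The limit $I^+(P,m)$ exists and equals $\sup_nI_n^+(P,m)/n$. It vanishes for $m\le\mu$.*

*(b) For $m'<m$ we have $0\le I^+(P,m)-I^+(P,m')\le\log\frac{1-m'}{1-m}$.*

*(c) Let $\Delta=m-\mu>0$. Then*
$$I^+(P,m)\ge\frac{\Delta^2}{4\sigma^2+16(H+1)\Delta}.$$
*If $P$ has span at most $H_0<H$, then also $I^+(P,m)\le\Delta/(H-H_0)$.*

The proofs are in Appendix B, except for the lower bound in (c), which is in Appendix C. By (c), $T^*(\mathbf P)\to\infty$ as $H\to\infty$ for every fixed instance. Thus no strategy that is $\delta$-PC on all finite hidden chains has $\mathbb E\tau_\delta=O(\log\frac1\delta)$, on any instance.

### 4.2 Concentration for Dependent Rewards

Fix a capacity $r>0$, and feed the increments $m-Y_t$ into a buffer with initial content $c_0=0$. The overflow, the underflow and the new content are
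$$j_t^+=(c_{t-1}+m-Y_t-r)_+,\qquad j_t^-=(Y_t-m-c_{t-1})_+,$$
$$c_t=c_{t-1}+m-Y_t-j_t^++j_t^-\in[0,r].$$
Let $J_t^\pm=\sum_{i\le t}j_i^\pm$ and $\Lambda=r+H+2$.

**Theorem 3.** *For every $A>0$ there is a bet at level $m$, called a buffer bet, with*
$$\log W_t\ge\frac{J_t^+}{A+\Lambda}-\frac{J_t^-}A-\frac HA .\tag{6}$$
*Consequently, for every arm of span at most $H$ and mean at least $m$, with probability at least $1-\delta$,*
$$\sum_{i\le t}(m-Y_i)\le r+\frac{\Lambda J_t^-}A+(A+\Lambda)\Big(\log\frac1\delta+\frac HA\Big)\quad\text{for all }t .$$

This is a Bernstein inequality with the observable variance proxy $2\Lambda J_t^-$. The proxy is updated in constant time and memory. The proof, in Appendix C, applies to arbitrary rewards in $[0,1]$.

### 4.3 The Rate for Small Gaps

Call a stationary arm *$R$-regular* if the following hold.

- It satisfies (1) with $B_t\in[0,H_0]$ for some $H_0\le R$.
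- Its asymptotic variance satisfies $\sigma^2\ge1/R$.
- There is an adapted process with $|\Gamma_t|\le R$ such that
$$v_t:=\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]=\sigma^2+\Gamma_{t-1}-\mathbb E[\Gamma_t\mid\mathcal F_{t-1}].\tag{7}$$

Every finite state arm with $\sigma^2>0$ is regular for some $R$. So is every uniformly ergodic chain with $\sigma^2>0$, and then $R$ depends only on the mixing time and on $\sigma^2$. We verify this in Appendix D.

**Theorem 4.** *For all $R,\varepsilon>0$ there are $\Delta_0,C>0$ with the following property. Let $P$ be $R$-regular, let $H\ge H_0+1/R$, and let $m=\mu+\Delta<1$ with $0<\Delta\le\Delta_0$. Define $\kappa>0$ and $\mathcal T$ by*
$$\sinh\kappa-\kappa=\frac{H\Delta}{\sigma^2},\qquad \mathcal T=\frac{\sigma^2(1+\cosh\kappa)}{\Delta^2}.$$

*(a) We have $|\mathcal T\cdot I^+(P,m)-1|\le\varepsilon$.*

*(b) There is a buffer bet whose wealth, for every $\delta\in(0,1)$, reaches $1/\delta$ in expected time at most $(1+\varepsilon)\,\mathcal T\,(\log\frac1\delta+C)$ under $P$.*

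The constants depend neither on $H$ nor on the number of states. When $H\Delta/\sigma^2$ is large, $\mathcal T\sim H/\Delta$. When it is small,
$$\mathcal T=\frac{2\sigma^2}{\Delta^2}\Big(1+\Big(\frac{3H\Delta}{4\sigma^2}\Big)^{2/3}+\cdots\Big).$$

Consider now the exponential family of Moulos (2019) with a positive generator, and let $C_0$ be the constant of his concentration theorem. Corresponding entries of any two rows of a transition matrix in the family have ratio at least $C_0^{-2}$. Every member therefore has span at most $\sum_{k\ge1}(1-C_0^{-2})^k=C_0^2-1$, and we may take $H=C_0^2$.

On compact parameter sets these chains are uniformly regular, and the divergence rate between means $\Delta$ apart is $(1+o(1))\Delta^2/(2\sigma^2)$. By Theorem 4, the ratio of our $T^*$ to his tends to $1$ as the means coalesce.

## 5 Upper Bound on the Sample Complexity: a Track-and-Stop Strategy

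We first build one wealth process that is optimal for all arms. A *periodic bet* is specified by

- a rational level and a length $\ell$;
- an $\ell$-step bet at that level with rational holdings, $W_0=1$, equality in (4), and strictly positive wealth along all sequences;
- a delay smaller than $\ell$.

After the delay, it repeats the $\ell$-step bet on successive blocks and reinvests its wealth. Enumerate the periodic bets as $W^1,W^2,\dots$, with levels $m_1,m_2,\dots$. For $m\in[0,1]$ set
$$G^+(n,m)=\log\Big(\frac12+\sum_{i\le n,\ m_i\le m}2^{-i-1}W_n^i\Big).$$
This is a nondecreasing step function of $m$, and it is at least $-\log2$. For $m\in(0,1)$, its exponential is dominated by the wealth of a bet at level $m$. Define $G^-$ symmetrically, and write $G_a^\pm(n,m)$ for the values computed from the first $n$ letters of arm $a$.

### 5.1 Sampling Rule: Tracking the Optimal Proportions

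First pull each arm $n_0=\lceil\sqrt L\rceil$ times. Let the probability vector $\hat w$ maximize
$$\hat\Phi(w)=\frac1{n_0}\max_a\min_{b\ne a}\min_{m\in[0,1]}\big\{w_aG_a^-(n_0,m)+w_bG_b^+(n_0,m)\big\}.$$
For the next $t_1=\lceil2L/\max(\hat\Phi(\hat w),1/L)\rceil$ rounds, pull an arm that minimizes $N_a(t)/\hat w_a$. After that, always pull a least sampled arm.

### 5.2 Stopping Rule: Joint Wealth

Define
$$S_{a,b}(t)=\min_{m\in[0,1]}\big\{G_a^-(N_a(t),m)+G_b^+(N_b(t),m)\big\}.$$
Stop as soon as some arm $a$ has $S_{a,b}(t)\ge\log(K/\delta)$ for all $b\ne a$.

### 5.3 Decision Rule

Name an arm $a$ that triggered the stopping rule.

### 5.4 Sample Complexity Analysis

The analysis rests on the following lemma. All proofs for this section are in Appendix E.

**Lemma 3.** *Let $P$ be a stationary ergodic arm of span at most $H$ and mean $\mu$.*

*(a) Almost surely, $G^+(n,m)/n\to I^+(P,m)$ uniformly on compact subsets of $(0,1)$.*

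*(b) For each $m>\mu$ there is $c>0$ such that the last $n$ with $G^+(n,m)<cn$ has exponentially decaying tails.*

**Proposition 1.** *The strategy is $\delta$-PC.*

**Theorem 5.** *On every instance with a unique best arm, the strategy satisfies*
$$\lim_{\delta\to0}\frac{\mathbb E\tau_\delta}{\log(1/\delta)}=T^*(\mathbf P).$$

The same rate governs the regret $R_T=\sum_a(\mu_*-\mu_a)\mathbb EN_a(T)$, where $\mu_*$ is the largest mean. By (1), $R_T$ is within $KH$ of $T\mu_*$ minus the expected total reward. Call a family of strategies, indexed by the horizon $T$, *consistent* if $R_T=o(T^\alpha)$ for every $\alpha>0$ and every instance.

**Corollary 1.** *Every consistent family satisfies*
$$\liminf_{T\to\infty}\frac{R_T}{\log T}\ge\sum_{a:\,\mu_a<\mu_*}\frac{\mu_*-\mu_a}{I^+(P_a,\mu_*)} .$$
*On every instance, this value is attained as a limit by pulling an arm with the largest index $\sup\{m:G_a^+(N_a(t),m)<\log T\}$.*

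## Appendix A. Lower Bound on the Sample Complexity

We identify adapted processes with functions of finite words $u$, and we write $x(z)=m-f(z)$.

**Proof of Lemma 1.** Fix $n$. Let $Q_0$ attain $I_n^+(P,m)$, and let $B$ be the process of (1) for $P$.

*Step 1: making (3) an equality.* Set $b(u)=0$ if $|u|=n$ or $Q_0(u)=0$. Otherwise set
$$b(u)=\Big(\sum_zQ_0(z\mid u)\,[x(z)+b(uz)]\Big)_+ .$$
By backward induction, $b$ lies below the process in (3) for $Q_0$. So $b\in[0,H]$.

We construct kernels $q(\cdot\mid u)$ and values $\beta(u)\in[0,H]$ satisfying
$$\sum_zq(z\mid u)\,[x(z)+\beta(uz)]=\beta(u).\tag{8}$$
Start with $\beta(\emptyset)=b(\emptyset)$. We maintain $b\le\beta\le\max(b,B)$ on words of positive $P$-probability.

At such a word $u$ with $|u|<n$, consider for $s\in[0,1]$
$$q_s=(1-s)Q_0(\cdot\mid u)+sP(\cdot\mid u),\qquad\beta_s(uz)=b(uz)+s\,(B(uz)-b(uz))_+ .$$
Let $d(s)$ be the left side of (8) for this pair. Then $d(0)\le b(u)\le\beta(u)$. There are two cases.

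- If $\beta(u)>B(u)$, then $\beta(u)=b(u)>0$, so $d(0)=\beta(u)$.
- If $\beta(u)\le B(u)$, then (1) gives $d(1)\ge B(u)+m-\mu>\beta(u)$.

In both cases some $s$ satisfies (8), and we use it. Moving each kernel towards $P(\cdot\mid u)$ cannot increase its divergence from $P(\cdot\mid u)$. By the chain rule, the resulting law on $n$ letters has divergence at most $I_n^+(P,m)$ from $P^n$.

*Step 2: closing the block.* Let $\rho=\min(m,1-m)/2$. Every $y$ with $|y-m|\le\rho$ is the mean reward of some law on $\mathcal Z$ whose probabilities are all at least $\rho/|\mathcal Z|$. Using that law at $u$, with $\beta(uz)=\beta(u)+y-m$ for all $z$, satisfies (8).

At $P$-null words of length less than $n$, use $y=m$. After length $n$, use $k=\lceil H/\rho\rceil$ such steps to move $\beta$ monotonically back to $\beta(\emptyset)$. This defines a law $q$ on blocks of length $N=n+k$. With $\mathrm{Ent}$ denoting Shannon entropy,
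$$\mathbb E_P[-\log q(Z_1,\dots,Z_N)]\le I_n^+(P,m)+\mathrm{Ent}(P^n)+k\log(|\mathcal Z|/\rho).\tag{9}$$

Concatenate independent blocks of law $q$. The nonempty prefix of the current block is a finite irreducible Markov chain, and its last letter is the observation. Since $\beta=\beta(\emptyset)$ on full blocks, (8) is the Poisson equation (2) with mean $m$. Let $Q$ be the stationary version of this arm, in which each of the $N$ alignments of the blocks has probability $1/N$.

*Step 3: the likelihood ratio.* Extend $P$ to a two-sided stationary process. For every alignment, $Q(Z_1,\dots,Z_t)$ is at least $1/N$ times the product of $q$ over the blocks that meet $[1,t]$.

For each alignment, the averages of $-\log q$ over successive blocks converge almost surely, by Birkhoff's theorem. By ergodicity, the mean of these $N$ limits is the left side of (9). So at least one limit is no larger than that.

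Let $h$ be the entropy rate of $P$. The Shannon–McMillan–Breiman theorem now bounds the limit superior in the lemma by
$$\frac{I_n^+(P,m)+\mathrm{Ent}(P^n)+k\log(|\mathcal Z|/\rho)}{n+k}-h .$$
This tends to $I^+(P,m)$ as $n\to\infty$. ∎

**Proof of Theorem 1.** Fix $\eta\in(0,1/2)$. By Lemma 2(b), there is a finite grid in $(0,1)$ with the following property. For all $b\ne*$ and $m\in[\mu_b,\mu_*]$, it contains points $m^-<m<m^+$ with
$$I^-(P_*,m^-)\le I^-(P_*,m)+\eta,\qquad I^+(P_b,m^+)\le I^+(P_b,m)+\eta .$$
For each triple $(b,m^-,m^+)$ that arises, use Lemma 1 to replace arms $*$ and $b$ by finite state arms with means $m^-$ and $m^+$. This gives a finite number $M$ of alternative instances. Arm $*$ is suboptimal in each of them.

There is an almost surely finite random variable $V$, not depending on $\delta$, with the following property. For each replaced arm and all $n$, the log-likelihood ratio of its first $n$ letters is at most $V$ plus $n$ times the bound of Lemma 1.

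We have $\Phi(N(\tau_\delta))\le\tau_\delta/T^*$. Hence, on $\{\tau_\delta\le t\}$, some alternative has log-likelihood ratio at most $t(1/T^*+2\eta)+2V$ at time $\tau_\delta$. Choose $t=(1-2\eta)L/(1/T^*+2\eta)$. The last bound is then at most $(1-\eta)L$ whenever $2V\le\eta L$.

Fix one alternative. By a change of measure, the event that the strategy names $*$ with log-likelihood ratio at most $(1-\eta)L$ has probability at most $e^{(1-\eta)L}\delta=\delta^\eta$. Therefore
$$\mathbb P(\tau_\delta\le t)\le\delta+\mathbb P(2V>\eta L)+M\delta^\eta\longrightarrow0 .$$
Letting $\eta\to0$ completes the proof. ∎

## Appendix B. Betting with Transaction Costs

**Proof of Theorem 2.** (a) By (3), (4) and $0\le B_{t-1}\le H$,
$$\mathbb E_Q[W_t+\varphi_tB_t\mid\mathcal F_{t-1}]\le W_{t-1}-H(\varphi_t-\varphi_{t-1})_++\varphi_tB_{t-1}\le W_{t-1}+\varphi_{t-1}B_{t-1}.\tag{10}$$
Ville's inequality gives the probability bound.

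For the other two parts we use the following claim.

*Claim. If $g\ge0$ on $\mathcal Z^n$ and $\mathbb E_Qg\le1$ for all $Q\in\mathcal N^+(m)$, then some bet has $W_n\ge g$.*

Put $D(u)=Q(u)B(u)$. Up to time $n$, membership in $\mathcal N^+(m)$ is described by the linear constraints
$$0\le D(u)\le HQ(u),\qquad\sum_z[Q(uz)x(z)+D(uz)]\le D(u).$$
Any solution extends beyond time $n$ by emitting letters of reward $1$. So the laws $Q^n$ form a polytope, and maximizing $\mathbb E_Qg$ is a feasible linear program with value at most $1$.

Let $\varphi(u)\ge0$ be optimal multipliers for the second family of constraints, and write $\varphi_t=\varphi(Z_1,\dots,Z_{t-1})$. By strong duality, for every law $Q$ on $\mathcal Z^n$ and every adapted $B\in[0,H]$,
$$\mathbb E_Q\Big[g-\sum_{t\le n}\varphi_t(m-Y_t+B_t-B_{t-1})\Big]\le1 .$$
Let $Q$ be a point mass. Take $B_n=0$, and take $B_{t-1}$ to be $H$ if $\varphi_t>\varphi_{t-1}$ and $0$ otherwise. Summation by parts gives
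$$g\le1+\sum_{t\le n}\big[\varphi_t(m-Y_t)-H(\varphi_t-\varphi_{t-1})_+\big]=:W_n .$$
The partial sums $W_t$ do not increase along letters of reward $1$. Since $W_n\ge0$ on all words, $W_t\ge0$ for all $t\le n$. This proves the claim.

(b) Apply the claim to $g=\delta^{-1}\mathbf 1\{\tau\le n\}$. Continuing after $\tau$ with letters of reward $1$ shows that $W_\tau\ge1/\delta$ on $\{\tau\le n\}$. By (5), the set of bets is compact for pointwise convergence. Any limit point as $n\to\infty$ has the required property.

(c) For every bet and every $Q\in\mathcal N^+(m)$, Jensen's inequality and (a) give
$$\mathbb E_P\log W_n-\mathrm{KL}(P^n\|Q^n)\le\log\mathbb E_QW_n\le0 .$$
The polytope contains a law of full support, so the minimum divergence is finite and is attained at some $Q_0$. Let $g=P^n/Q_0^n$ on the support of $P^n$, and $g=0$ elsewhere. Differentiating the divergence at $Q_0$ in the direction of $Q$ gives $\mathbb E_Qg\le1$. The claim then yields a bet with $\mathbb E_P\log W_n\ge\mathrm{KL}(P^n\|Q_0^n)$. ∎

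**Proof of Lemma 2.** (a) Reinvest the wealth of an optimal $n$-step bet in an optimal $k$-step bet. By stationarity $I_{n+k}^+\ge I_n^++I_k^+$, and Fekete's lemma applies. If $m\le\mu$, then $P\in\mathcal N^+(m)$.

(b) Monotonicity is immediate. Let $\rho=(1-m)/(1-m')$. For a bet at level $m$, (5) gives $(m-m')\varphi_t\le(\rho^{-1}-1)W_{t-1}$. Also
$$(\rho^t\varphi_t-\rho^{t-1}\varphi_{t-1})_+\le\rho^t(\varphi_t-\varphi_{t-1})_+ .$$
Hence $(\rho^t\varphi_t,\rho^tW_t)$ is a bet at level $m'$, which gives the bound.

(c), upper bound. Shift the process of (1) so that $B_t\in[H-H_0,H]$. Under $P$, the first inequality of (10) holds with $\varphi_t\Delta$ added on the right. By (5), the middle expression of (10) is at least $(H-H_0)\varphi_t$. Thus $\mathbb E_PW_n\le(1+\Delta/(H-H_0))^n$, and Jensen's inequality finishes the proof. ∎

## Appendix C. Concentration for Dependent Rewards

**Proof of Theorem 3.** Let $a=A+1$ and $W_0=1$. Take equality in (4), with
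$$\varphi_1=\frac1{a+H},\qquad\varphi_{t+1}=\varphi_t\Big(1+\frac{j_t^+}{a+r+H}\Big)\Big(1-\frac{j_t^-}a\Big).$$
These holdings are positive because $j_t^\pm\le1$. We claim that
$$W_t-H(\varphi_{t+1}-\varphi_t)_+=\varphi_{t+1}(a+c_t).$$
This holds for $t=0$. If it holds for $t-1$, then $W_t=\varphi_t(a+c_t+j_t^+-j_t^-)$. There are three cases.

- If $j_t^+>0$, then $c_t=r$, and subtracting the cost $H\varphi_tj_t^+/(a+r+H)$ leaves $\varphi_{t+1}(a+r)$.
- If $j_t^->0$, then $c_t=0$, there is no cost, and $W_t=\varphi_{t+1}a$.
- Otherwise $\varphi_{t+1}=\varphi_t$, and the claim is immediate.

Hence $W_t\ge a\varphi_{t+1}>0$. Taking logarithms and using $\log(1+y)\ge y/(1+y)$ gives (6).

Finally, $J_t^+-J_t^-=\sum_{i\le t}(m-Y_i)-c_t$ and $c_t\le r$. The probability bound follows from (6) and Theorem 2(a). ∎

**Proof of the lower bound in Lemma 2(c).** Take $r=3H+2$, so that $\Lambda=2(r-H)=4H+4$. Let $y_t=r+H-c_t-B_t\ge0$. Then
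$$y_t-j_t^++j_t^-=y_{t-1}-\Delta-\xi_t .$$
We have $y_t\ge r$ when $j_t^->0$, and $y_t\le H$ when $j_t^+>0$. Squaring and taking expectations gives
$$\mathbb E[y_t^2+2rj_t^--2Hj_t^+]\le\mathbb E[y_{t-1}^2+\xi_t^2]+\Delta^2 .$$
Sum over $t\le n$ and use $\mathbb E[J_n^+-J_n^-]=n\Delta+O(1)$. This yields
$$\limsup_n\frac{\Lambda\,\mathbb EJ_n^-}n\le V:=\sigma^2+(2H+1)\Delta .$$
Choose $A=2V/\Delta$. By (6) and Theorem 2(c),
$$I^+(P,m)\ge\frac{\Delta-V/A}{A+\Lambda}=\frac{\Delta^2}{4V+2\Lambda\Delta}\ge\frac{\Delta^2}{4\sigma^2+16(H+1)\Delta}.\qquad∎$$

## Appendix D. The Rate for Small Gaps

We first verify (7) for Markov chains. The process $\tilde M_t=\sum_{i\le t}(\mu-Y_i)+\beta(X_t)$ is a martingale in the filtration of the chain. The conditional variance of its increment is a bounded function of the state, with stationary mean $\sigma^2$. A bounded solution $\gamma$ of the Poisson equation for that function makes $\tilde M_t^2-t\sigma^2+\gamma(X_t)$ a martingale. Conditioning on $\mathcal F_t$ gives (7), with
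$$\Gamma_t=\mathbb E[\gamma(X_t)\mid\mathcal F_t]+\operatorname{Var}(\beta(X_t)\mid\mathcal F_t).$$

**Proof of Theorem 4.** Put $\theta=\Delta/\sigma^2$ and $x=\theta H$. Since $1/R\le\sigma^2\le(1+R)^2$, the numbers $\theta$ and $\Delta$ are comparable. Define
$$F(x)=\sup_{k>0}\frac{\tanh(k/2)}{k+x}.$$
For $x>0$ the supremum is attained where $\sinh k=k+x$. So $F(x)=1/(1+\cosh\kappa)$ and $1/\mathcal T=\theta\Delta F(x)$. The function $F$ is continuous, $F(0)=1/2$, and $xF(x)\to1$ as $x\to\infty$.

*Step 1: the flows of a buffer.* Fix $k>0$ and $\alpha\in\mathbb R$. Implied constants may depend on $R$, $k$, $\alpha$ and the test functions below, but not on $H$.

Take capacity $r=k/\theta$, and let $s_t=\alpha+\theta(c_t+B_t)$. Then
$$s_t=s_{t-1}+\theta(\Delta+\xi_t)-\theta j_t^++\theta j_t^- .$$
This process stays within $O(\theta)$ of $[\alpha,\alpha+k]$, and its steps are $O(\theta)$. It is within $O(\theta)$ of $\alpha+k$ when $j_t^+>0$, and within $O(\theta)$ of $\alpha$ when $j_t^->0$.

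Let $\tau$ be a bounded stopping time, and let $n=\mathbb E\tau$. For smooth $\psi$, (7) and summation by parts give
$$\mathbb E\sum_{t\le\tau}\psi(s_{t-1})(v_t-\sigma^2)=O(1+\theta n).\tag{11}$$
Now expand the increments of a primitive of $\psi$ along $s_t$ by Taylor's formula, and sum them up to $\tau$. Using (11) and $\theta\sigma^2=\Delta$, and dividing by $\theta$, we obtain
$$\Delta\,\mathbb E\sum_{t\le\tau}\big(\psi+\tfrac12\psi'\big)(s_{t-1})=\psi(\alpha+k)\mathbb EJ_\tau^+-\psi(\alpha)\mathbb EJ_\tau^-+O\big(\theta^{-1}+\theta^2n+\theta\,\mathbb E[J_\tau^++J_\tau^-]\big).\tag{12}$$
Apply (12) with $\psi=1$ and with $\psi(s)=e^{-2s}$, and solve the two equations. For small $\theta$,
$$\mathbb EJ_\tau^+=\frac{\Delta n}{1-e^{-2k}}+O(\theta^{-1}+\theta^2n),\qquad\mathbb EJ_\tau^-=\frac{\Delta n}{e^{2k}-1}+O(\theta^{-1}+\theta^2n).\tag{13}$$

*Step 2: the growth of the buffer bet.* Take $A=\Lambda/(e^k-1)$. Then $\theta\Lambda=k+x+2\theta$ and $H/A\le e^k$. By (6) and (13),
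$$\mathbb E\log W_\tau\ge\theta\Delta\,\frac{\tanh(k/2)-O(\theta)}{k+x+2\theta}\,\mathbb E\tau-O(1).$$
By compactness of $[0,\infty]$, finitely many values of $k$ approximate the supremum $F(x)$ to any prescribed relative accuracy, for all $x$. So for small $\Delta$ some buffer bet satisfies
$$\mathbb E\log W_\tau\ge\frac{\mathbb E\tau}{(1+\varepsilon)\mathcal T}-C'$$
for all bounded $\tau$, where $C'$ depends only on $R$ and $\varepsilon$.

Deterministic times give the lower bound in (a). For (b), stop when $W_t$ first reaches $1/\delta$, truncating at a large time. The buffer bet has $\varphi_t\le W_{t-1}$, so $W_t\le2W_{t-1}$ and $\log W_\tau\le L+\log2$. Removing the truncation proves (b).

*Step 3: a matching alternative.* It remains to show that $\limsup\mathcal T\,I^+(P,m)\le1$ along every admissible sequence with $\Delta\to0$ and $x\to x_\infty\in[0,\infty]$. If $x_\infty=\infty$, this follows from the upper bound in Lemma 2(c).

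Let $0<x_\infty<\infty$. Choose $k$ with $\sinh k-k<x_\infty$, choose a small $\eta>0$, and set $\alpha=-k/2-\eta$. Define
$$\chi(s)=\int_{-k/2}^s\Big(\frac{\cosh^2(k/2)}{\cosh^2y}-1\Big)dy,\qquad g(s)=1+\eta-\tanh s .$$
We use three properties of $\chi$.

- It satisfies $\chi''=-2(1+\chi')\tanh s$, and $1+\chi'>0$.
- On a neighborhood of $[\alpha,\alpha+k]$ it takes values in $[0,\sinh k-k]$.
- We have $\chi'(\alpha)<0<\chi'(\alpha+k)$. So for small $\theta$, overflow and underflow can only decrease $\chi(s_t)$.

Define $Q$ by multiplying the conditional law of $Z_t$ under $P$ by $1-\theta g(s_{t-1})\xi_t$. Under $Q$, the conditional mean of $\xi_t$ is $-\theta gv_t$, and that of $\xi_t^2$ is $v_t+O(\theta)$. Here and below, functions are evaluated at $s_{t-1}$. Put
$$B_t'=B_t+\theta^{-1}\chi(s_t)-\theta(1+\eta)\,(1+\chi'(s_t))\,\Gamma_t .$$

We bound $\mathbb E_Q[m-Y_t+B_t'-B_{t-1}'\mid\mathcal F_{t-1}]$. The reward and the first two terms of $B'$ contribute at most
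$$(1+\chi')(\Delta-\theta gv_t)+\tfrac12\theta\chi''v_t+O(\theta^2)=\theta(1+\chi')\big(\sigma^2-(1+\eta)v_t\big)+O(\theta^2).$$
By (7), the third term contributes $\theta(1+\eta)(1+\chi')(v_t-\sigma^2)+O(\theta^2)$. The total is at most $-\eta\theta\sigma^2(1+\chi')+O(\theta^2)$, which is negative for small $\theta$.

The process $B'$ lies in an interval of length $H_0+(\sinh k-k)/\theta+O(\theta)$, and this is eventually at most $H$. After shifting $B'$ by a constant, we conclude that $Q\in\mathcal N^+(m)$.

By a Taylor expansion and (11),
$$\mathrm{KL}(P^n\|Q^n)=\theta\Delta\,\mathbb E\sum_{t\le n}\tfrac12g(s_{t-1})^2+O(\theta^2+\theta^3n).$$
For $\psi=1-\tanh$ we have $\psi+\frac12\psi'=\frac12\psi^2$, which is within $3\eta$ of $\frac12g^2$. Apply (12) and (13) to this $\psi$. Let $n\to\infty$, then $\Delta\to0$, and then $\eta\to0$. This gives
$$\limsup\frac{I^+(P,m)}{\theta\Delta}\le\frac{1-\tanh(k/2)}{1-e^{-2k}}-\frac{1+\tanh(k/2)}{e^{2k}-1}=\frac1{1+\cosh k}.$$
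As $\sinh k-k$ increases to $x_\infty$, the right side tends to $F(x_\infty)$.

If $x_\infty=0$, use the same construction with $\chi=0$ and $g=1+\eta$. The total drift is again $-\eta\theta\sigma^2+O(\theta^2)$. Now $B'$ lies in an interval of length $H_0+O(\theta)$, which is at most $H$ because $H\ge H_0+1/R$. The divergence per step is $\frac12(1+\eta)^2\theta\Delta+O(\theta^3)$, and letting $\eta\to0$ gives $F(0)=1/2$. ∎

## Appendix E. Upper Bound on the Sample Complexity

**Proof of Lemma 3.** (a) Fix $m$ and $\ell$, and take a bet attaining $I_\ell^+(P,m)$. We may assume that $W_0=1$ and that equality holds in (4). Scale its holdings by $1-\eta$, so that its wealth is always at least $\eta$. Then perturb the holdings to rationals, and the level to a rational below $m$. This produces an $\ell$-step bet of the kind used in Section 5, whose expected log-wealth is arbitrarily close to $I_\ell^+(P,m)$.

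For each of the $\ell$ delays, the growth per block of the resulting periodic bet converges almost surely. By ergodicity, the mean of these limits is the expected log-wealth, so at least one delay achieves that value. Incomplete blocks change the log-wealth by a bounded amount. Since $\ell$ is arbitrary, $\liminf G^+(n,m)/n\ge I^+(P,m)$.

For the reverse inequality, take $Q$ from Lemma 1 if $m>\mu$, and $Q=P$ otherwise. Theorem 2(a) gives
$$\mathbb E_P\big[e^{G^+(n,m)}\,Q^n/P^n\big]\le1 .$$
By Markov's inequality and the Borel–Cantelli lemma, eventually $G^+(n,m)\le2\log n+\log(P^n/Q^n)$. Thus $\limsup G^+(n,m)/n\le I^+(P,m)+\eta$ for every $\eta>0$.

Convergence therefore holds almost surely at all rational $m$. The functions are monotone in $m$ and the limit is continuous, so the convergence is locally uniform.

(b) Choose a rational $m'\in(\mu,m)$ and an integer $\ell$ with $\ell(m'-\mu)\ge2H+1$. Hold a constant rational amount $\varphi\in(0,\frac12(\ell+H)^{-2}]$ during a block. This multiplies the wealth by $1+\varphi U$, where $U$ is the block sum of $m'-Y_t$, minus $H$.

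We have $|U|\le\ell+H$, and by (1) the conditional mean of $U$ is at least $1$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the logarithm of the multiplier is bounded and has conditional mean at least $\varphi/2$. Azuma's inequality for this periodic bet proves the claim. ∎

**Proof of Proposition 1.** Let $a$ be suboptimal and let $b$ be optimal. Take $m=\mu_a$, so that $P_a\in\mathcal N^-(m)$ and $P_b\in\mathcal N^+(m)$.

By Theorem 2(a), $e^{G_a^-(n,m)}$ and $e^{G_b^+(n,m)}$ are dominated by nonnegative supermartingales that start at values at most $1$. The arms are independent, and each round advances at most one of these two processes. Their product, evaluated at the current sample counts, is therefore a supermartingale. Naming $a$ requires this product to reach $K/\delta$, which has probability at most $\delta/K$. A union bound over $a$ completes the proof. ∎

**Proof of Theorem 5.** Run the strategies for all $\delta$ on the same sequences of letters. We first show that $\limsup\tau_\delta/L\le T^*$ almost surely.

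Fix $b\ne*$. For $m>\mu_*$ we have $G_*^-(n,m)\ge-\log2$ and $G_b^+(n,m)\ge G_b^+(n,\mu_*)$, while $I^-(P_*,\mu_*)=0$. The case $m<\mu_b$ is symmetric. So, to first order, the minimum over $m$ for the pair $(*,b)$ may be restricted to $[\mu_b,\mu_*]$. By Lemma 3(a), almost surely as $\delta\to0$ and uniformly over $t\ge Kn_0$,
$$\min_{b\ne*}S_{*,b}(t)=\Phi(N(t))+o(t).$$
In the same way, the term $a=*$ in $\hat\Phi(w)$ tends to $\Phi(w)$ uniformly in $w$. The terms with $a\ne*$ are at most $o(1)$, as one sees by taking $b=*$ and $m=\mu_a$. Hence $\hat\Phi(\hat w)$ and $\Phi(\hat w)$ both tend to $1/T^*$, and $t_1/L\to2T^*$.

During the tracking phase, every arm satisfies $N_a(t)\le n_0+1+\hat w_a\min_bN_b(t)/\hat w_b$. Summing over $a$ shows that $N_a(t)\ge(t-K(n_0+1))\hat w_a$ for all $a$. The function $\Phi$ is monotone and homogeneous. So for $\eta\in(0,1)$, at time $t=\lceil(1+\eta)T^*L\rceil$,
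$$\min_{b\ne*}S_{*,b}(t)\ge(1+\eta-o(1))L .$$
This eventually exceeds $\log(K/\delta)$, which proves the almost sure bound.

To pass to expectations, fix $m_0$ strictly between $\mu_*$ and the second largest mean. By Lemma 3(b), there are $c>0$ and a random variable $\nu$ with exponential tails such that, for all $n>\nu$,
$$G_*^-(n,m_0)\ge cn,\qquad G_b^+(n,m_0)\ge cn\quad(b\ne*).$$
By monotonicity in $m$, the strategy has stopped once every arm has more than $\max(\nu,c^{-1}\log(2K/\delta))$ samples.

On $\{\nu<n_0\}$, uniform weights give $\hat\Phi\ge c/(2K)$ for large $L$, so $t_1=O(L)$. In all cases $t_1\le2L^2+1$. Consequently, for a constant $C_1$ and all large $L$,
$$\tau_\delta\le C_1L+K\nu+(2L^2+1)\mathbf 1\{\nu\ge n_0\}.$$
The last two terms have expectation $O(1)$. The reverse Fatou lemma, applied to $\min(\tau_\delta/L,C_1)$, now gives $\limsup\mathbb E\tau_\delta/L\le T^*$. Proposition 1 and Theorem 1 give the matching lower bound. ∎

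**Proof of Corollary 1.** Let $a$ be a suboptimal arm.

For the lower bound, fix $m\in(\mu_*,1)$ and $\eta\in(0,1/2)$. Replace arm $a$ by the arm of mean $m$ from Lemma 1, and consider the event
$$E_T=\Big\{N_a(T)\le\frac{(1-2\eta)\log T}{I^+(P_a,m)+\eta}\Big\}.$$
By consistency and Markov's inequality, $E_T$ has probability $o(T^{\eta-1})$ under the alternative. Under the true instance, the log-likelihood ratio on $E_T$ is at most $(1-\eta)\log T$, except with probability $o(1)$. A change of measure gives $\mathbb P(E_T)\to0$. Now let $\eta\to0$ and $m\downarrow\mu_*$.

For the upper bound, fix $m\in(\mu_a,\mu_*)$. By Theorem 2(a), with probability at least $1-1/T$ the index of a given optimal arm never falls below $\mu_*$. On that event, $N_a(T)$ is at most the first $n$ with $G_a^+(n,m)\ge\log T$.

By Lemma 3(a), this $n$ divided by $\log T$ tends almost surely to $1/I^+(P_a,m)$. By Lemma 3(b) the ratio is dominated by an integrable variable. Hence $\limsup\mathbb EN_a(T)/\log T\le1/I^+(P_a,m)$, and we let $m\uparrow\mu_*$. ∎
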